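\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\resultname}{}
\newtheorem*{innerresult}{\resultname}
\newenvironment{result}[1]
  {\renewcommand{\resultname}{#1}\begin{innerresult}}{\end{innerresult}}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\rDgm}{\tilde{\mathsf{D}}\mathsf{gm}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Pers}{\operatorname{Pers}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cI}{\mathcal{I}}
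\newcommand{\cJ}{\mathcal{J}}
\newcommand{\edot}[2]{\langle #1,#2\rangle}

\title{Alexander Duality for Imperfect Functions:\\
       Sharp Bounds for Land and Water and Shore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Land and Water Theorem of Edelsbrunner and Kerber is a duality for
  persistence diagrams of perfect Morse functions on spheres.
  We extend it to every continuous function $f$ on a closed manifold
  $N=U\cup V$. The reduced diagram of $f|_U$ and the reflected reduced diagram
  of $f|_V$ agree up to delays controlled by the inessential dots of $f$.
  For every $f$, the supremum of their bottleneck distance over all
  decompositions \emph{equals} the largest persistence of these dots, and the
  supremum of their $1$-Wasserstein distance \emph{equals} the total persistence.
  We prove such formulas also for the shore, $U\cap V$, and we show that the
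  formula for land and water fails for every other Wasserstein exponent.
\end{abstract}

{\small\noindent{\bf Keywords.}
 Algebraic topology, Alexander duality, extended persistence,
 induced matchings, Wasserstein distance.}

\section{Introduction}
\label{sec1}

Cut a sphere along a hypersurface $M$ into two pieces, the land $U$ and the
water $V$. Edelsbrunner and Kerber \cite{EK12} consider a perfect Morse function
$f$ on the sphere, with tame restriction to $M$. Their Land and Water Theorem
asserts $\rDgm(f|_V)=\rDgm(f|_U)^T$, where $\rDgm$ is the reduced extended
persistence diagram and $T$ is a reflection. Their Shore Theorems express the
diagram of $f|_M$ in terms of land and water, or of land alone.
They ask whether the failure of these identities for other functions
can be related to the imperfection of the function, and what happens on other
manifolds.

The later versions of this duality known to us also concern special functions.
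Kali\v{s}nik \cite{Kal13} admits more general compact sets, with a coordinate
function on Euclidean space. Turner, Robins and Morgan \cite{TRM22} recover the
diagram of a shape from its boundary for height functions, and Jiang, Robins and
Turner \cite{JRT26} do so for the distance from a point.
In all these cases, the non-empty sublevel sets of the ambient function
are contractible.

This paper answers both questions. We allow any continuous function on a closed
piecewise linear manifold, without a Morse or tameness condition.
Let $W_q$ be the $q$-Wasserstein distance, so that $W_\infty$ is the bottleneck
distance, and let $\Pers_q(f)$ be the $\ell^q$-norm of the persistences of the
ordinary and relative dots of $f$.
Our first result, the Sharp Land and Water Theorem, says that
\begin{equation}
  \sup_{U,V}\, W_q\bigl(\rDgm(f|_U),\rDgm(f|_V)^T\bigr)\ \le\ \Pers_q(f)
  \label{eqn:main}
\end{equation}
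for $1\le q\le\infty$, \emph{with equality for every $f$ if $q=1$ or $q=\infty$}.
In particular, the duality holds for all decompositions if and only if $f$ has no
ordinary dots. On spheres, the reduced diagrams in \eqref{eqn:main} are those of
\cite{EK12}. On other manifolds, we define them by augmenting the chain complex
with the homology of the manifold.
Our second result, the Sharp Shore Theorem, gives the corresponding exact values
for $M$. Our third result, the Exponent Theorem, shows that $1$ and $\infty$ are
the only exponents for which \eqref{eqn:main} is always an equality.
For the others, the ratio of the two sides on a sphere lies between $\frac12$
and $1$, and neither constant can be improved in general.

The upper bounds combine Lefschetz duality, used as in \cite{CEH09,EK12}, with
the induced matchings of Bauer and Lesnick \cite{BL15}.
Wasserstein bounds in terms of the kernel and cokernel of a morphism are due to
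Skraba and Turner \cite{ST20}. We prove the variant we need but claim no credit
for that principle. The exact lower bounds come from letting the land
be a union of thin belts around level sets.

\paragraph{Outline.}
We collect tools in Sections \ref{sec2} and \ref{sec3}, prove the three results
in Sections \ref{sec4} to \ref{sec6}, and list what remains open in
Section \ref{sec7}.

\section{Homology}
\label{sec2}

We fix the setting, recall classical duality, and extend reduced homology from
subsets of a sphere to subsets of a manifold.

\paragraph{Background.}
Homology is singular, with coefficients in a field $\sF$. Omitting the dimension
means taking the direct sum over all dimensions, and a star denotes the dual
vector space. Throughout, $N$ is a closed, connected, piecewise linear manifold
of dimension $n+1\ge1$. We assume it is orientable over $\sF$, which is automatic
for $\sF=\mathbb{Z}_2$. The function $f:N\to[0,1]$ is continuous and scaled to be
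onto. A \emph{decomposition} $N=U\cup V$ consists of two non-empty compact
$(n+1)$-manifolds with $\partial U=\partial V=U\cap V=M$.
For $X\subseteq N$ and $0<t<1$, we set
\[
  X_t=X\cap f^{-1}[0,t),\qquad X^t=X\cap f^{-1}(t,1],\qquad X_1=X .
\]
Since $M_t$ has collars in $U_t$ and $V_t$, the Mayer-Vietoris sequence applies
to $N_t=U_t\cup V_t$, and inclusions induce isomorphisms
\begin{equation}
  \sH(U_t,M_t)\simeq\sH(N_t,V_t),\qquad
  \sH(U_t,M_t)\oplus\sH(V_t,M_t)\simeq\sH(N_t,M_t).
  \label{eqn:excision}
\end{equation}
Here and in the next paragraph, $U$ and $V$ may be exchanged.

\paragraph{Duality.}
For compact sets $L\subseteq K\subseteq N$, there is an isomorphism
$\sH_p(N-L,N-K)\simeq\check{\sH}^{n+1-p}(K,L)$ that is natural with respect to
inclusions \cite[Section 6.2]{Spa66}. Take $L=V$ and $K=V\cup f^{-1}[0,t]$.
Collars on the left, and excision and continuity of \v{C}ech cohomology on the
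right, turn it into
\begin{equation}
  \sH_p(U,U^t)\ \simeq\ \varinjlim_{s>t}\ \sH_{n+1-p}(U_s,M_s)^* .
  \label{eqn:Lefschetz}
\end{equation}
This is natural in $t$ and compatible with the case $K=N$, which is Lefschetz
duality, $\sH_p(U)\simeq\sH_{n+1-p}(U,M)^*$.
We write $a\cdot c$ for the corresponding intersection pairing, and also for the
intersection pairing of $M$, which is symmetric up to sign.
If $i$ is induced by $M\subseteq U$, the two are related by
\begin{equation}
  i(a)\cdot c=\pm\,a\cdot\partial c
  \qquad\text{for } a\in\sH_p(M),\ c\in\sH_{n+1-p}(U,M).
  \label{eqn:boundary}
\end{equation}
Once orientations are fixed, the signs depend only on the dimensions.

\paragraph{Reduced homology.}
Write $\sK(X)$ for the kernel of $\sH(X)\to\sH(N)$. Let $\sO_t=\sK(N_t)$, and let
$\sE_t$ be the image of $\sH(N_t)$ in $\sH(N)$. Note that $\sO_1=0$.
An \emph{augmentation} is a dimension-preserving linear map
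$\varepsilon:\sC(N)\to\sH(N)$ that sends each cycle to its class and the chains
of $N_t$ into $\sE_t$, for all $t$.

Augmentations exist. The $\sE_t$ form a finite flag, so $\sH(N)^*$ has a
homogeneous basis that contains a basis of the annihilator of each $\sE_t$.
For a basis element $\omega$, let $\sC^\omega$ be the sum of the nested groups
$\sC(N_t)$ with $\omega(\sE_t)=0$. As a functional on cycles, $\omega$ vanishes
on the cycles in $\sC^\omega$, so it extends to a functional on $\sC(N)$ that
vanishes on $\sC^\omega$. These extensions are the coordinates of $\varepsilon$.
We fix one augmentation; our results hold for every choice.

For $0<t\le1$, the \emph{reduced homology} $\tilde\sH(X_t)$ is the homology of
the complex with groups $\sC_p(X_t)\oplus\sE_{p+1,t}$ and boundary map
$(c,e)\mapsto(\partial c,\varepsilon c)$.
Forgetting $e$ gives a map $\tilde\sH(X_t)\to\sH(X_t)$. Its image is $\sK(X_t)$,
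and its kernel is the cokernel of $\sH(X_t)\to\sE_t$, lowered by one dimension.
In particular, $\tilde\sH(N_t)=\sO_t$. The reduced sequence of a pair and the
reduced Mayer-Vietoris sequence therefore read
\begin{gather}
  \ldots\to\sO_{p+1,t}\to\sH_{p+1}(N_t,X_t)\xrightarrow{\ \partial\ }
     \tilde\sH_p(X_t)\to\sO_{p,t}\to\ldots,
  \label{eqn:pair}\\
  \ldots\to\sO_{p+1,t}\to\tilde\sH_p(M_t)\to
     \tilde\sH_p(U_t)\oplus\tilde\sH_p(V_t)\to\sO_{p,t}\to\ldots .
  \label{eqn:MV}
\end{gather}
Both are natural in $t$. If $N$ is a sphere and $t<1$, then $\sE_t=\sH_0(N)$,
and $\tilde\sH(X_t)$ is the usual reduced homology, including dimension $-1$.

\section{Persistence}
\label{sec3}

Next we define the diagrams, and the matchings with which we compare them.

\paragraph{Background.}
A \emph{filtration} is a family of graded vector spaces $\sA_t$, indexed by real
times and trivial outside $(0,4)$, with maps $\sA_s\to\sA_t$ that compose and
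have finite rank for $s<t$. By \cite{CSGO16}, where such families are called
q-tame, it has a \emph{diagram}, $\Dgm(\sA)$. This is a countable multiset of
\emph{dots} $(x,y)$, with $x<y$, each labeled by a dimension. In each dimension,
it is characterized by
\begin{equation}
  \rank(\sA_s\to\sA_t)=\#\{(x,y)\in\Dgm(\sA)\mid x<s,\ t<y\}
  \label{eqn:rank}
\end{equation}
for generic $s<t$. Here and below, \emph{generic} means outside a countable set
that contains the coordinates of all dots under consideration.
We identify a dot with the open interval from $x$ to $y$, whose length is its
\emph{persistence}.

All ranks we encounter are finite. This holds for the sublevel sets of a
continuous function on a finite polyhedron \cite{CSGO16}, and hence on a compact
manifold with or without boundary, which is a retract of one
\cite[Appendix]{Hat02}. It passes to kernels, cokernels, duals, and middle terms
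of exact sequences.

\paragraph{Reduced persistence diagrams.}
We place the two passes of extended persistence \cite{CEH09} on one time axis,
separated by a \emph{pause} during which the filtration is constant.
For $X\in\{N,U,V,M\}$, the \emph{standard} and the \emph{reduced filtration} are
\[
\begin{array}{l|ccc}
  \text{time} & t\in(0,1) & [1,3] & 4-t\in(3,4)\\ \hline
  \text{standard} & \sH(X_t) & \sH(X) & \sH(X,X^t)\\
  \text{reduced} & \tilde\sH(X_t) & \sK(X) & \sH(X,X^t)
\end{array}
\]
and their diagrams are $\Dgm(f|_X)$ and $\rDgm(f|_X)$.
Open and closed sublevel sets give the same diagrams, so for $U$, $V$, $M$ in a
sphere these are the diagrams of \cite{EK12} in different coordinates.
A dot is \emph{ordinary} if $y\le1$, \emph{relative} if $x\ge3$, and
\emph{essential} otherwise. We write an essential dot in terms of function
values, as $\edot{x}{w}=(x,4-w)$.
The reflection $T$ sends $(x,y)$ to $(4-y,4-x)$, hence $\edot{x}{w}$ to
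$\edot{w}{x}$, and it changes the dimension from $p$ to $n-p$.

To count essential dots, let $\sK$ be the group during the pause,
$\sK_s\subseteq\sK$ the image of the group at time $s$, and $\sK^t\subseteq\sK$
the kernel of the map to time $4-t$. For generic $s,t\in(0,1)$,
equation \eqref{eqn:rank} gives
\begin{equation}
\begin{aligned}
  \dim\sK_s&=\#\{x<s\}, &\qquad \dim(\sK_s\cap\sK^t)&=\#\{x<s,\ w>t\},\\
  \dim\sK^t&=\#\{w>t\}, &\qquad \dim\sK/(\sK_s+\sK^t)&=\#\{x>s,\ w<t\}.
\end{aligned}
\label{eqn:count}
\end{equation}
For the reduced filtration of $X$, the group $\sK_s(X)$ is the image of
$\sK(X_s)$ in $\sH(X)$, and $\sK^t(X)$ consists of the classes in $\sK(X)$ that
come from $X^t$.

\paragraph{Distances and delays.}
A \emph{matching} of two diagrams is a dimension-preserving partial bijection.
A matched pair costs the $\ell^\infty$-distance between its dots, and an
unmatched dot costs half its persistence. The distance $W_q$ is the infimum,
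over all matchings, of the $\ell^q$-norm of the costs.
The pause keeps the subdiagrams apart: an essential dot costs at least $1$ unless
it is matched with another essential dot.

For multisets of open intervals, we say that $\cI$ \emph{dominates} $\cJ$ if
every $[s,t]$, with $s\le t$, lies in at least as many members of $\cI$ as of
$\cJ$. Since the intervals are open, it suffices to check generic $s<t$.
Domination implies
\begin{equation}
  \sum_{J\in\cJ}(|J|-\eta)_+^q\ \le\ \sum_{I\in\cI}(|I|-\eta)_+^q
  \qquad\text{for }\eta\ge0,\ 1\le q<\infty .
  \label{eqn:convex}
\end{equation}
Indeed, for $q>1$ each side is the integral of the number of intervals containing
$[s,t]$ against $q(q-1)(t-s-\eta)^{q-2}\,ds\,dt$, over $t-s>\eta$.
For $q=1$, we integrate this number along $t=s+\eta$.

Let $\cI(f)$ consist of the intervals $(b,d)$ and $(4-d,4-b)$, for all ordinary
dots $(b,d)$ of $\Dgm(f)$. The former are counted by the ranks of
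$\sO_s\to\sO_t$. The latter are the relative dots of $f$, by
\eqref{eqn:Lefschetz} with $U=N$; compare \cite{CEH09}.
We define $\Pers_q(f)\in[0,\infty]$ as the $\ell^q$-norm of the lengths of the
intervals in $\cI(f)$. For a Morse function, it vanishes iff the function is
perfect over $\sF$.

A matching from $D$ to $D'$ is \emph{monotone} if $x\le x'$ and $y\le y'$
whenever it matches $(x,y)\in D$ with $(x',y')\in D'$. Its \emph{delays} are the
intervals $(x,x')$ and $(y,y')$ of all matched pairs, together with the intervals
of all unmatched dots. We say that $D'$ \emph{trails} $D$ if there is a monotone
matching from $D$ to $D'$ whose delays are dominated by $\cI(f)$.
In this case, $W_q(D,D')\le\Pers_q(f)$ for $1\le q\le\infty$.
Moreover, essential dots are matched with essential dots, because no delay
contains the time $2$.

\paragraph{Induced matchings.}
The matching in the following lemma is that of Bauer and Lesnick \cite{BL15},
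and the estimate is a local form of the bounds in \cite{ST20}.

\begin{result}{Matching Lemma}
  Let $\sA\to\sB$ be a morphism of filtrations, with kernel $\sP$ and cokernel
  $\sQ$. There is a monotone matching from $\Dgm(\sB)$ to $\Dgm(\sA)$ such that,
  for generic $s<t$, at most $\rank(\sP_s\to\sP_t)+\rank(\sQ_s\to\sQ_t)$ delays
  contain $[s,t]$.
\end{result}
\begin{proof}
 We work in one dimension and first compare the image, $\sI$, with $\sB$.
 For a subspace $\sY\subseteq\sB_t$, the dimension of its image in $\sB_u$ is a
 finite, non-increasing function of $u>t$. Let $\gamma_y(\sY)$ be its left limit
 minus its right limit at $y$. For $\sY'\subseteq\sY$, the difference of the two
 functions is non-negative, non-increasing, and at most $\dim\sY/\sY'$. Hence
 \begin{equation}
   \gamma_y(\sY')\le\gamma_y(\sY),\qquad
   \sum_{y>t}\bigl(\gamma_y(\sY)-\gamma_y(\sY')\bigr)\le\dim\sY/\sY' .
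   \label{eqn:drops}
 \end{equation}
 Fix $y$, and list the births of the dots with death $y$ as
 $x_1\le x_2\le\ldots$ for $\sB$ and $x_1'\le x_2'\le\ldots$ for $\sI$.
 For generic $t<y$, the numbers of entries below $t$ are $\gamma_y(\sB_t)$ and
 $\gamma_y(\sI_t)$. By \eqref{eqn:drops}, the second list is no longer than the
 first, and $x_i\le x_i'$. Match $(x_i,y)$ with $(x_i',y)$, and set $x_i'=y$ if
 $(x_i,y)$ is left over. The delays are the intervals $(x_i,x_i')$.

 Let $\sY$ be the image of $\sB_s$ in $\sB_t$. For each $y>t$, the number of
 indices with $x_i<s$ and $t<x_i'$ is
 $(\gamma_y(\sY)-\gamma_y(\sI_t))_+\le\gamma_y(\sY)-\gamma_y(\sY\cap\sI_t)$.
 By \eqref{eqn:drops}, the sum over $y$ is at most
 $\dim\sY/(\sY\cap\sI_t)=\rank(\sQ_s\to\sQ_t)$.

 Dualizing and reversing time turns $\sA\to\sI$ into an injection with cokernel
 $\sP^*$. The same argument thus matches every dot $(x',y)$ of $\sI$ with a dot
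 $(x',y')$ of $\sA$, where $y\le y'$, and bounds the delays by the ranks of $\sP$.
 Composing the two matchings gives the claim.
\end{proof}

\section{Land and Water}
\label{sec4}

We construct a morphism between the reflected water and the land, which gives the
upper bound. We then exhibit decompositions that approach this bound.

\paragraph{Gluing two passes.}
An \emph{ascent} is defined like a filtration but is indexed by $0<t\le1$, with a
finite-dimensional last group. Each $X\in\{U,V,M\}$ gives two ascents,
\[
  \tilde{\mathsf X}_{p,t}=\tilde\sH_p(X_t)
  \qquad\text{and}\qquad
  \hat{\mathsf X}_{p,t}=\sH_{p+1}(N_t,X_t).
\]
Given ascents $\sA$, $\sB$ and bilinear pairings
$\sA_{p,1}\times\sB_{n-p,1}\to\sF$, we define a filtration $[\sA,\sB]$.
In dimension $p$, it is $\sA_{p,t}$ at time $t<1$, the image of
$\sA_{p,1}\to\sB_{n-p,1}^*$ during the pause, and $\sB_{n-p,t}^*$ at time $4-t$.
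A map and its dual have the same rank, so with the transposed pairing we get
\begin{equation}
  \Dgm[\sB,\sA]=\Dgm[\sA,\sB]^T .
  \label{eqn:flip}
\end{equation}
We call a morphism of ascents \emph{controlled} if it lies in a long exact
sequence of ascents whose third term is $\sO$, as in \eqref{eqn:pair} and
\eqref{eqn:MV}.

\begin{result}{Delay Lemma}
  Let $\alpha:\sA\to\sA'$ and $\beta:\sB'\to\sB$ be controlled. Suppose they are
  adjoint, meaning that pairing $\alpha(a)$ with $b'$ gives the same value as
  pairing $a$ with $\beta(b')$, for all $a\in\sA_1$ and $b'\in\sB_1'$.
  Then $\Dgm[\sA,\sB]$ trails $\Dgm[\sA',\sB']$.
\end{result}
\begin{proof}
 By adjointness, $\alpha$ and $\beta^*$ define a morphism
 $[\sA,\sB]\to[\sA',\sB']$. It is an isomorphism during the pause because
 $\sO_1=0$. So the maps from time $s$ to time $t$ in its kernel and cokernel
 vanish unless $s$ and $t$ belong to the same pass.
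 In the first pass, summing over dimensions gives an exact sequence
 $0\to\operatorname{cok}\alpha\to\sO\to\ker\alpha\to0$. The ranks in the outer
 terms thus add up to at most $\rank(\sO_s\to\sO_t)$, which is the number of
 intervals in $\cI(f)$ that contain $[s,t]$.
 In the second pass, the dual of the sequence for $\beta$ gives the same
 conclusion. Now apply the Matching Lemma.
\end{proof}

\paragraph{Alexander duality with delays.}
Write $\Lambda_q(f)$ for the supremum of $W_q(\rDgm(f|_U),\rDgm(f|_V)^T)$ over
all decompositions of $N$.

\begin{result}{Sharp Land and Water Theorem}
  Let $N$ be a closed, connected, $\sF$-orientable, piecewise linear manifold,
  and let $f:N\to[0,1]$ be continuous and onto.
  \begin{enumerate}
    \item[(i)] For every decomposition, $\rDgm(f|_V)^T$ trails $\rDgm(f|_U)$.
      Hence $\Lambda_q(f)\le\Pers_q(f)$ for $1\le q\le\infty$.
    \item[(ii)] We have $\Lambda_1(f)=\Pers_1(f)$ and
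      $\Lambda_\infty(f)=\Pers_\infty(f)$.
  \end{enumerate}
  In particular, $\rDgm(f|_V)=\rDgm(f|_U)^T$ holds for all decompositions iff
  $\Dgm(f)$ has no ordinary dots.
\end{result}
\begin{proof}[Proof of (i)]
 Using \eqref{eqn:excision}, identify $\hat\sV_{n-p,t}$ with
 $\sH_{n+1-p}(U_t,M_t)$. Pair $\tilde\sU_1$ with $\hat\sV_1$ by mapping to
 $\sH(U)$ and intersecting in $U$. By Lefschetz duality, $[\tilde\sU,\hat\sV]$
 agrees with the reduced filtration of $U$ up to time $3$.
 After that, \eqref{eqn:Lefschetz} says that the reduced filtration is obtained
 from $[\tilde\sU,\hat\sV]$ by taking limits from the left, which does not change
 ranks at generic times. The same holds with $U$ and $V$ exchanged.
 With \eqref{eqn:flip}, we get
 \begin{equation}
   \rDgm(f|_U)=\Dgm[\tilde\sU,\hat\sV],\qquad
   \rDgm(f|_V)^T=\Dgm[\hat\sU,\tilde\sV].
   \label{eqn:glued}
 \end{equation}
 The maps $\partial:\hat\sU\to\tilde\sU$ and $\partial:\hat\sV\to\tilde\sV$ are
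 controlled by \eqref{eqn:pair}.
 For $c\in\sH(U,M)$ and $c'\in\sH(V,M)$, equation \eqref{eqn:boundary} shows that
 intersecting $\partial c'$ with $c$ in $U$, and intersecting $\partial c$ with
 $c'$ in $V$, both give $\pm\,\partial c\cdot\partial c'$, computed in $M$.
 This is the symmetry of linking numbers, called the Bridge Lemma in \cite{EK12}.
 After multiplying one of the two maps by a sign in each dimension, they are
 therefore adjoint, and the Delay Lemma applies.
\end{proof}

The proof also tells us how many essential dots are delayed at a given value.
For $X\in\{U,V\}$, let $\hat\sK_s(X)\subseteq\sK_s(X)$ consist of the classes of
cycles in $X_s$ that bound already in $N_s$. Then $\hat\sK_s(U)$ is the image of
$\hat\sU_s$ in the common pause group, $\sK(U)$, of the two filtrations in
\eqref{eqn:glued}. Its dimension is thus the number of essential dots of
$\rDgm(f|_V)^T$ born before $s$. Write the matched essential pairs as
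$\edot{x}{w}\in\rDgm(f|_U)$ and $\edot{x'}{w'}\in\rDgm(f|_V)^T$, so that
$x\le x'$ and $w'\le w$. For generic $s$, the counts \eqref{eqn:count} and the
symmetry between $U$ and $V$ give
\begin{equation}
  \#\{x<s<x'\}=\dim\sK_s(U)/\hat\sK_s(U),\qquad
  \#\{w'<s<w\}=\dim\sK_s(V)/\hat\sK_s(V).
  \label{eqn:delayed}
\end{equation}
For pairs of dimension $p$, the quotients are taken in dimensions $p$ and $n-p$.

\paragraph{An example.}
Let $N$ be a circle along which $f$ rises from $0$ to $d$, falls to $b$, rises to
$1$, and falls back to $0$, where $0<b<d<1$. Suppose the two minima are attained
along two arcs, and let $U$ be their union.
Then $\rDgm(f|_U)$ consists of $\edot{b}{0}$ and $(3,4-b)$, while
$\rDgm(f|_V)^T$ consists of $\edot{d}{0}$, $(3,4-b)$, and $(4-d,4-b)$,
all of dimension $0$. The delays are $(b,d)$ and $(4-d,4-b)$, which are exactly
the intervals in $\cI(f)$.

\paragraph{Belts.}
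Choose \emph{levels} $0<t_1<\ldots<t_m<1$, with $m\ge2$ and constant spacing $h$,
and choose $0<\eta<h/2$. We call $[t_j-\eta,t_j+\eta]$ a \emph{zone} and
$G_j=(t_j+\eta,t_{j+1}-\eta)$ a \emph{gap}. Gaps have length $g=h-2\eta$.
In a fine triangulation of $N$, take the simplices that meet the level sets
$f^{-1}(t_j)$, and let $U$ be a thin regular neighborhood of their union.
With $V$ the closure of $N-U$, this is a decomposition \cite[Chapter 3]{RS72}.
The values of $f$ on $U$ lie in the zones, and its values on $V$ avoid the levels.

Call an essential dot $\edot{x}{w}$ \emph{flat} if $x$ and $w$ lie in the same
zone, \emph{rising} if $x<w$ and $[x,w]$ contains a gap, and \emph{falling} if
$w<x$ and $[w,x]$ contains a gap. Two dots of different kinds are at distance at
least $g$. Let $k_j$ be the number of ordinary dots of $f$ that contain
$[t_j,t_{j+1}]$, and set $k=2\sum_j k_j$.

\begin{result}{Belt Lemma}
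  Every essential dot of $\rDgm(f|_U)$ is flat, or it is falling and spans exactly
  one gap. The diagram $\rDgm(f|_V)^T$ has at least $k$ more falling dots than
  $\rDgm(f|_U)$.
\end{result}
\begin{proof}
 We first locate the dots. Suppose $f$ omits the value $r$ on $X\in\{U,V\}$.
 For $s<r<t$, no component of $X$ meets both $X_s$ and $X^t$, so
 $\sK_s(X)\cap\sK^t(X)=0$. By \eqref{eqn:count}, no essential dot of
 $\rDgm(f|_X)$ satisfies $x<r<w$.
 Furthermore, $U_s$ and $U^s$ change only when $s$ is in a zone.
 For every matched essential pair, we conclude that
 \begin{enumerate}
   \item[(A)] $x$ and $w$ lie in zones, and the zone of $w$ is not above that of $x$;
   \item[(B)] no level satisfies $w'<t_j<x'$.
 \end{enumerate}

 Next, we show that $\dim\sK_s(X)/\hat\sK_s(X)\ge k_j$ for $s\in G_j$ and
 $X\in\{U,V\}$. Every component of $X$ that meets $X_s$ lies in $N_{t_{j+1}}$.
 A cycle of $X_s$ that bounds in $X$ thus bounds in $N_{t_{j+1}}$.
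 Hence inclusion defines a map $\sK_s(X)\to\sO_{t_{j+1}}$, which vanishes on
 $\hat\sK_s(X)$. It suffices to prove that its image contains that of
 $\sO_{t_j}$, whose dimension is at least $k_j$.
 Set $r=t_j$ if $X=U$, and choose $r\in G_j$ below $s$ if $X=V$.
 For small $\rho>0$, the slab $f^{-1}(r-\rho,r+\rho)$ lies in $X_s$.
 Let $z$ be a cycle in $N_{t_j}$ with $z=\partial c$ in $N$.
 After subdividing, we have $c=c'+c''$, with $c'$ in $N_{r+\rho}$ and $c''$ in
 $N^{r-\rho}$. The cycle $z-\partial c'=\partial c''$ lies in the slab, bounds in
 $N$, and is homologous to $z$ in $N_{t_{j+1}}$, as required.

 By \eqref{eqn:delayed}, every generic $s\in G_j$ lies in at least $k_j$ of the
 finitely many intervals $(x,x')$. By (A), none of them starts inside $G_j$.
 Taking $s$ near the upper end of $G_j$, we see that at least $k_j$ of them
 contain $G_j$. Symmetrically, at least $k_j$ of the intervals $(w',w)$ contain
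 $G_j$. In total, we have found at least $k$ containments of gaps.

 For one pair, (A) implies that the gaps contained in $(w',w)$, $(w,x)$, and
 $(x,x')$ are distinct and all lie in $(w',x')$. By (B), there is at most one
 such gap. This proves the first claim. It also shows that the $k$ containments
 belong to different pairs, each of which matches a flat dot with a falling one.
 Since falling dots of $\rDgm(f|_U)$ are matched with falling dots,
 the second claim follows.
\end{proof}

\begin{proof}[Proof of (ii)]
 Consider any matching of the two diagrams in the Belt Lemma.
 At least $k$ falling dots of $\rDgm(f|_V)^T$ are matched with flat dots,
 matched with inessential dots, or unmatched. Each costs at least $g$, so if
 $k>0$, then
 \begin{equation}
   \Lambda_q(f)\ \ge\ k^{1/q}g .
   \label{eqn:belts}
 \end{equation}
 For $q=\infty$, let $(b,d)$ be an ordinary dot of $f$, and take two levels
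 $b<t_1<t_2<d$. Then $k\ge2$, and $g$ can be made arbitrarily close to $d-b$.
 For $q=1$, take $h=1/(m+1)$, $t_j=jh$, and $\eta=h^2$.
 An ordinary dot $(b,d)$ contains at least $(d-b)/h-2$ of the intervals
 $[t_j,t_{j+1}]$. Hence $kg\ge2(1-2h)\sum(d-b-2h)_+$, where the sum is over the
 ordinary dots. As $h\to0$, this tends to $\Pers_1(f)$, finite or not.
\end{proof}

\section{Shore}
\label{sec5}

The same two lemmas determine the error in the Shore Theorems.

\paragraph{The shore diagram.}
Pair $\tilde\sM_1$ with itself by mapping to $\sH(M)$ and intersecting in $M$.
We define the \emph{shore diagram} as $\Sh(f|_M)=\Dgm[\tilde\sM,\tilde\sM]$.
By \eqref{eqn:flip}, it equals its own reflection.
Without the tildes, duality in $M$ would give $\Dgm(f|_M)$, so this is the
diagram of $f|_M$ reduced in both passes.
On a sphere with $n\ge1$, it agrees with $\Dgm(f|_M)$ in dimensions $0<p<n$,
and with $\rDgm(f|_M)$ in all dimensions $p<n$.

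\begin{result}{Sharp Shore Theorem}
  Let $N$ and $f$ be as in the Sharp Land and Water Theorem.
  For every decomposition, $\Sh(f|_M)$ trails $\rDgm(f|_U)\sqcup\rDgm(f|_V)$.
  For $1\le q\le\infty$, we have
  \begin{align}
    \sup_{U,V}\,W_q\bigl(\Sh(f|_M),\ \rDgm(f|_U)\sqcup\rDgm(f|_V)\bigr)
      &\le\Pers_q(f), \label{eqn:shore1}\\
    \sup_{U,V}\,W_q\bigl(\Sh(f|_M),\ \rDgm(f|_U)\sqcup\rDgm(f|_U)^T\bigr)
      &\le2^{1/q}\Pers_q(f). \label{eqn:shore2}
  \end{align}
  Both are equalities for every $f$ if $q=1$ or $q=\infty$.
\end{result}
\begin{proof}
 The map $\alpha:\tilde\sM\to\tilde\sU\oplus\tilde\sV$ is controlled by
 \eqref{eqn:MV}. The map $\beta:\hat\sV\oplus\hat\sU\simeq\hat\sM\to\tilde\sM$
 is controlled by \eqref{eqn:excision} and \eqref{eqn:pair}.
 By \eqref{eqn:boundary}, they are adjoint after we adjust the sign of $\beta$ on
 each summand and in each dimension. The Delay Lemma and \eqref{eqn:glued} imply
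 that $\Sh(f|_M)$ trails $D=\rDgm(f|_U)\sqcup\rDgm(f|_V)$, which gives
 \eqref{eqn:shore1}.

 By the previous theorem with $U$ and $V$ exchanged,
 $\rDgm(f|_U)\sqcup\rDgm(f|_U)^T$ also trails $D$.
 Compose the two matchings through $D$. If a dot of $D$ has two partners, then
 both are displaced in the same direction, so their distance is at most the
 length of the longest delay involved. If it has one partner, then the persistence
 of that partner is at most the total length of two delays, so leaving it
 unmatched costs at most the length of the longer one.
 Every remaining dot is itself a delay. We have charged each delay of the two
 matchings at most once, which gives \eqref{eqn:shore2}.

 For the lower bounds, take the decomposition into belts, and let $\nu$ be the
 number of falling dots of $\rDgm(f|_U)$. The essential dots of $\Sh(f|_M)$ have
 their first coordinates in zones, and by symmetry also their second.
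 So each is flat, rising, or falling.
 Let $s$ be a generic value in a gap, so that $M=M_s\sqcup M^s$ and
 $U=U_s\sqcup U^s$. The pause group of $[\tilde\sM,\tilde\sM]$ is a quotient of
 $\sK(M)$. Its subgroup $\sK_s$ is the image of $\sK(M_s)$. Its subgroup $\sK^s$
 contains the image of $\sK(M^s)$, because cycles in $M^s$ do not intersect cycles
 in $M_s$. By \eqref{eqn:count}, the number of dots of $\Sh(f|_M)$ with $w<s<x$
 is at most the dimension of the domain of the map
 \[
   \sK(M)\big/\bigl(\sK(M_s)\oplus\sK(M^s)\bigr)\ \to\
   \sK(U)\big/\bigl(\sK(U_s)\oplus\sK(U^s)\bigr).
 \]
 This map is injective, since a class vanishes in either quotient iff its parts
 below and above $s$ both bound in $N$. The dimension of the target is the number
 of dots of $\rDgm(f|_U)$ with $w<s<x$. Summing over the gaps and using the first
 claim of the Belt Lemma, we find that $\Sh(f|_M)$ has at most $\nu$ falling dots.
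 By symmetry, it has at most $\nu$ rising dots.

 By the second claim, $\rDgm(f|_V)$ has at least $\nu+k$ rising dots.
 If $k>0$, the left side of \eqref{eqn:shore1} is therefore at least $k^{1/q}g$.
 Similarly, $\rDgm(f|_V)\sqcup\rDgm(f|_V)^T$ has at least $\nu+k$ rising and
 $\nu+k$ falling dots. Letting $V$ be the land, we see that the left side of
 \eqref{eqn:shore2} is at least $(2k)^{1/q}g$.
 We finish by choosing the levels as we did after \eqref{eqn:belts}.
\end{proof}

\paragraph{Cascades.}
On a sphere with $n\ge1$, the General Shore Theorem of \cite{EK12} treats
dimension $0$ slightly differently. It compares $\Dgm_0(f|_M)$ with the cascade of
$\Dgm_0(f|_U)\sqcup\Dgm_0(f|_V)$, that is, with the reduced diagram of the
disjoint union of $U$ and $V$. Here, too, the first diagram trails the
$0$-dimensional part of the second. Indeed, consider the Mayer-Vietoris map
$\sH_0(M_t)\to\tilde\sH_0(U_t\sqcup V_t)$, continued through the second pass.
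Its kernel is a quotient of the standard filtration of $N$ in dimension $1$,
which has no essential dots, and its cokernel is contained in the $0$-dimensional
part of $\sO$. The Matching Lemma gives the claim.

\section{Intermediate Exponents}
\label{sec6}

It is natural to expect $\Lambda_q(f)=\Pers_q(f)$ for all $q$.
We show that this is false, and that on spheres it is off by at most a factor
of two.

\begin{result}{Exponent Theorem}
  Let $1<q<\infty$, and let $N$ be the $(n+1)$-sphere.
  \begin{enumerate}
    \item[(i)] For every $f$, we have
      $\frac12\Pers_q(f)\le\Lambda_q(f)\le\Pers_q(f)$.
      Equality holds on the right if $f$ has a single ordinary dot.
    \item[(ii)] For every $n\ge1$, there is a Morse function with
      $\Lambda_q(f)<\Pers_q(f)$.
    \item[(iii)] For $n=0$, there are smooth functions for which
      $\Lambda_q(f)/\Pers_q(f)$ is arbitrarily close to $\frac12$.
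  \end{enumerate}
\end{result}

\paragraph{Proof of (i).}
The upper bound is known, and the case of equality is \eqref{eqn:belts} with
$k=2$. For the lower bound, let $U$ consist of two small balls, with $f<\eta$ on
$B_0$ and $f>1-\eta$ on $B_1$. Call $(\eta,1-\eta)$ and $(3+\eta,4-\eta)$ the
\emph{windows}. The reduced filtration of $U$ is trivial in the first window.
In the second, it is the isomorphic image of the $1$-dimensional space $\sK(U)$.
Hence $\rDgm(f|_U)$ has one essential dot, born after the first window, and all
its other dots have persistence at most $\eta$.

It follows that $\rDgm(f|_V)^T=\Dgm[\hat\sU,\tilde\sV]$ also has one essential
dot, born after the first window. For $t$ in that window, \eqref{eqn:pair} gives
$\hat\sU_{p,t}\simeq\sO_{p+1,t}$. Moreover, $\hat\sV_t$ is constant, generated by
the fundamental class of $(B_0,\partial B_0)$. Since $\sO_{n+1,t}=0$, the sequence
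$0\to\hat\sV_t\to\tilde\sV_t\to\sO_t\to0$ is exact. So within the window, the
ranks of $\tilde\sV$ exceed those of $\sO$ by at least one.
Therefore, the inessential dots of $\rDgm(f|_V)^T$ dominate the intervals of
$\cI(f)$ clipped to the windows. Clipping shortens an interval by at most $2\eta$.
In any matching with $\rDgm(f|_U)$, an inessential dot of persistence $\ell$ costs
at least $(\ell-\eta)/2$. By \eqref{eqn:convex}, we get
$\Lambda_q(f)^q\ge2^{-q}\sum_{I\in\cI(f)}(|I|-3\eta)_+^q$, and we let $\eta\to0$.
\qed

\paragraph{Proof of (ii).}
Let $I_i=(b_i,d_i)=(\frac{i}{100},1-\frac{i}{100})$ and $\ell_i=|I_i|$, for
$i=1,2,3$. Build a Morse function with minima at $0,b_1,b_2,b_3$, a saddle of
index $1$ at each $d_i$ that joins the ball born at $b_i$ to the oldest ball,
and a maximum at $1$. Its ordinary dots are $I_1,I_2,I_3$, all of dimension $0$.
By strict convexity, we can fix $0<\eta<\frac1{100}$ such that
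\begin{equation}
  (\ell_i-2\eta)^q+(\ell_j-2\eta)^q\ >\ 2\Bigl(\frac{\ell_i+\ell_j}{2}\Bigr)^q
  \qquad\text{for } i\ne j.
  \label{eqn:strict}
\end{equation}
Take any decomposition and the matching of the Sharp Land and Water Theorem.
Charging each cost to its own delays gives $W_q^q\le\sum|J|^q\le\Pers_q(f)^q$.
We improve one of these inequalities by a positive amount that does not depend on
the decomposition.

Suppose first that, for some $i$, fewer than $i$ delays contain
$[b_i+\eta,d_i-\eta]$. Then domination is strict for all $(s,t)$ in
$(b_i,b_i+\eta)\times(d_i-\eta,d_i)$. The integral that proves
\eqref{eqn:convex} now improves the second inequality by a fixed amount.

Otherwise, there are distinct delays $J_i\supseteq[b_i+\eta,d_i-\eta]$, each
longer than $0.9$. We have $J_i\subseteq I_i$, or else an endpoint of $I_i$ would
lie in $J_1,\ldots,J_i$ but in only $i-1$ intervals of $\cI(f)$.
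If $J_i$ is an unmatched dot, then it costs at most $0.5$.
If $J_i$ belongs to a pair of ordinary dots, then one of them has persistence
below $0.1$, and unmatching the pair contributes at most $0.5^q+0.05^q\le0.55^q$.
In both cases, we save at least $0.9^q-0.55^q$.

In the remaining case, each $J_i=(x_i,x_i')$ belongs to an essential pair.
We have $\sK_s(X)=\hat\sK_s(X)$ in every dimension in which $\sO_s$ vanishes.
So by \eqref{eqn:delayed}, the three pairs have dimension $0$, and $w_i'=w_i$
because $n\ne0$. Two of the three values in $[0,1]$ satisfy
$|w_i-w_j|\le\frac12$. Exchange the partners in these two pairs.
Each new pair costs at most $d_j-b_i=d_i-b_j=(\ell_i+\ell_j)/2$, so
\eqref{eqn:strict} gives a fixed saving.
\qed

\paragraph{Proof of (iii).}
Let $f$ be a function on the unit circle that satisfies
$|f(\theta)-f(\theta')|\le C|\theta-\theta'|^{1/q}$. We claim that
\begin{equation}
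  \Lambda_q(f)\ \le\ 6+\bigl(2^{-q}(\Pers_q(f)^q+2)+2\pi C^q\bigr)^{1/q}.
  \label{eqn:circle}
\end{equation}
For $X\in\{U,V\}$, consider the map from the reduced to the standard filtration.
Its kernel and cokernel have total dimension at most one, and they vanish after
time $3$. By the Matching Lemma, $W_q(\rDgm(f|_X),\Dgm(f|_X))\le3$.
At the price of the term $6$, we may thus work with standard diagrams.

The circle is cut into arcs that alternate between $U$ and $V$.
Each arc has one essential dot, $\edot{\min f}{\max f}$, of dimension $0$.
Match the dot of each arc of $U$ with the reflected dot of the next arc of $V$.
The cost is at most the oscillation of $f$ on the union of the two arcs,
so the $q$-th powers of these costs add up to at most $2\pi C^q$.

Leave all other dots unmatched. For generic $0<s<t<1$, call a component of
$f^{-1}[s,1]$ a \emph{hill} if it reaches the value $t$. Around the circle, the
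hills alternate with the components of $N_t$ that meet $N_s$. Their number is
therefore one more than the number of ordinary dots of $f$ that contain $[s,t]$.
If an arc $A$ has $j\ge1$ ordinary dots that contain $[s,t]$, then $j+1$
components of $A_t$ meet $A_s$, so the interior of $A$ contains $j$ hills.
The same argument for $1-f$ counts the relative dots. Hence the unmatched dots
are dominated by $\cI(f)$ together with $(0,1)$ and $(3,4)$.
With \eqref{eqn:convex}, this proves \eqref{eqn:circle}.

It remains to make $\Pers_q(f)$ large while $C$ stays bounded. We use partial sums
of a Weierstrass function; see Picard \cite{Pic08} for the relation between the
regularity of a function and the number of its oscillations.
Choose an integer $\lambda\ge2$ so large that
\[
  \frac{2}{\lambda^{1/q}-1}+\frac{\pi}{\lambda^{1-1/q}-1}\le1 ,
\]
and set $a_j=\lambda^{-j/q}$ and
$f_r(\theta)=\sum_{j=1}^r a_j\cos(\lambda^j\theta)$.
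Over a distance $\delta$, the function changes by at most
$\sum_j a_j\min\{2,\lambda^j\delta\}=O(\delta^{1/q})$, uniformly in $r$.
Between consecutive multiples of $\pi/\lambda^j$, the $j$-th term changes by
$2a_j$. The later terms change by at most $2a_j/(\lambda^{1/q}-1)$ in total, and
the earlier terms by at most $\pi a_j/(\lambda^{1-1/q}-1)$.
So $f_r$ alternately falls and rises by at least $a_j$, forming $\lambda^j$
valleys. The lowest points of all but one of them give birth to ordinary dots of
persistence at least $a_j$.

The range of $f_r$ has length between $a_1$ and $1$. Scaling it to $[0,1]$
therefore keeps $C$ bounded and does not decrease any persistence.
For the scaled function,
\[
  \Pers_q(f_r)^q\ \ge\ \sum_{j=1}^r(\lambda^j-1)(a_j^q-a_{j+1}^q)\ \ge\ \frac r4 .
\]
Letting $r\to\infty$ in \eqref{eqn:circle} and using (i) completes the proof.
\qed

\section{Discussion}
\label{sec7}

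In the bottleneck and $1$-Wasserstein distances, the worst violation of Alexander
duality by a function is determined by its ordinary dots, on spheres and on other
closed manifolds. For the exponents in between, we have not determined the exact
value for each function, and some questions remain.
\begin{itemize}
  \item For $1<q<\infty$, does $\Lambda_q(f)$ depend only on $N$ and $\Dgm(f)$?
  \item Our proof that the constant $\frac12$ is optimal uses the circle.
    What is the best constant on a sphere of fixed dimension at least two?
  \item Does the lower bound $\frac12\Pers_q(f)$ hold on manifolds other than
    spheres?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BL15} U.~Bauer and M.~Lesnick.
  Induced matchings and the algebraic stability of persistence barcodes.
  \emph{J. Comput. Geom.} {\bf 6} (2015), 162--191.
\bibitem{CSGO16} F.~Chazal, V.~de Silva, M.~Glisse and S.~Oudot.
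  \emph{The Structure and Stability of Persistence Modules.} Springer, 2016.
\bibitem{CEH09} D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer.
  Extending persistence using Poincar\'e and Lefschetz duality.
  \emph{Found. Comput. Math.} {\bf 9} (2009), 79--103.
\bibitem{EK12} H.~Edelsbrunner and M.~Kerber.
  Alexander duality for functions: the persistent behavior of land and water and
  shore. In \emph{Proc. 28th Ann. Sympos. Comput. Geom.}, 2012. arXiv:1109.5052.
\bibitem{Hat02} A.~Hatcher. \emph{Algebraic Topology.} Cambridge Univ. Press, 2002.
\bibitem{JRT26} Y.~J.~Jiang, V.~Robins and K.~Turner.
  Computing extended persistent homology of radial distance filtrations of
  Euclidean shapes. arXiv:2608.11963, 2026.
\bibitem{Kal13} S.~Kali\v{s}nik.
  Alexander duality for parametrized homology.
  \emph{Homology Homotopy Appl.} {\bf 15} (2013), 227--243.
\bibitem{Pic08} J.~Picard.
  A tree approach to $p$-variation and to integration.
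  \emph{Ann. Probab.} {\bf 36} (2008). arXiv:0705.2128.
\bibitem{RS72} C.~P.~Rourke and B.~J.~Sanderson.
  \emph{Introduction to Piecewise-Linear Topology.} Springer, 1972.
\bibitem{ST20} P.~Skraba and K.~Turner.
  Wasserstein stability for persistence diagrams. arXiv:2006.16824, 2020.
\bibitem{Spa66} E.~H.~Spanier. \emph{Algebraic Topology.} McGraw-Hill, 1966.
\bibitem{TRM22} K.~Turner, V.~Robins and J.~Morgan.
  The extended persistent homology transform of manifolds with boundary.
  arXiv:2208.14583, 2022.
\end{thebibliography}

\end{document}
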